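# The staircase of soft normal modes in ensembles of sparse matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the soft normal modes of the spectrum of sparse Gaussian matrices with $d$ non-zero elements per row on average. For large $d$, the $k$-th mode has mean square amplitude $\omega_k\sim {\rm const}_k\,N^2d^{-\lceil k/2\rceil}$ and a shape given by a Gegenbauer polynomial. The dispersion relation is thus a staircase with two modes on each step, rather than the $k^{-2}$ law inferred from numerical data. The result is proved for the whole spectrum, edges included, and allows $d$ to stay fixed as $N\to\infty$. It follows from an expansion of the level fluctuations to all orders in $1/d$, which also shows how much of these fluctuations an unfolding with $k$ parameters can remove.

## I. Introduction

Random matrix theory predicts ensemble averages, whereas a measurement usually supplies one spectrum. For sparse matrices the comparison is delicate. The level density of a single sample differs from the ensemble mean by a slowly varying random amount, and long range statistics depend on whether the unfolding removes it. For many-body ensembles, a well known remedy is to recentre and rescale each spectrum [1].

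Jackson, Mejia-Monasterio, Rupp, Saltzer and Wilke [2] analysed this problem with the normal modes of Ref. [3], which are the eigenvectors of the covariance matrix of the unfolded levels. Their simulations suggested that the modes of sparse matrices are plane waves, with amplitudes falling as $k^{-2}$ for long waves and as $k^{-1}$ for short ones. They traced the apparent breakdown of spectral ergodicity to the soft, long waves. Later numerical work reported the same crossover [4].

Several analytic results bear on this picture.

- Shcherbina and Tirozzi [5] proved central limit theorems for smooth linear statistics. For diverging mean degree $d$, these detect the leading collective fluctuation.
- For $d\ge N^\epsilon$, He [6] showed that one random variable governs the leading motion of the bulk levels. In the same regime, Lee [7] constructed higher random corrections, and Huang and Yau [8] proved optimal rigidity of all levels about the resulting random density.
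- For arbitrarily slowly diverging $d$, an averaged local law and bulk universality were recently established [9].
- At fixed $d$, there is a replica prediction for the covariance of the counting function [10].

The rigorous results concern matrices with negligible diagonal, and those on the fluctuations of individual levels need $d$ to grow as a power of $N$. None of these works diagonalizes the covariance matrix.

Here we find the amplitude and shape of every soft mode of fixed index, for large $d$ and uniformly in large $N$. The main difficulty is that the $k$-th mode is smaller than the first by a power of $d$. The counting function must therefore be controlled to all orders in $1/d$, at real energies and near the band edges. At fixed $d$, this has to be done although a positive fraction of the sites is atypical.

We build on the cavity equation [11,12], the $1/d$ expansion of Rodgers and Bray [13], and the stepwise descent to the real axis used in local laws [14]. Contraction of the cavity recursion at large degree was used on infinite trees by Arras and Bordenave [15].

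Section II defines the model and states the results. Section III sets up the expansion, and Sec. IV controls the Green function close to the real axis. The level fluctuations are obtained in Sec. V and diagonalized in Sec. VI. Section VII discusses self-unfolding and ergodicity, and Sec. VIII concludes.

## II. Sparse random matrix model

We use the ensemble of Ref. [2], with independently occupied positions. The matrix $H$ is real symmetric of size $N$, with independent elements on and above the diagonal. The diagonal elements are centred Gaussians of variance 2. An off-diagonal element is a standard Gaussian with probability $d/N$, and zero otherwise. Thus $d$ is the effective dimension of Ref. [2].

Let $\lambda_1<\dots<\lambda_N$ be the eigenvalues of $W=H/\sqrt d$, which are almost surely distinct. Put $n(E)=\#\{i:\lambda_i\le E\}$. The function $F(E)=\mathbb E\,n(E)/N$ is continuous and strictly increasing. The ensemble unfolded levels and their covariance matrix are
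$$x_i=NF(\lambda_i),\qquad D_{ii'}={\rm Cov}(x_i,x_{i'}).$$
The normal modes $\psi^{(k)}$ and amplitudes $\omega_k$ are the normalized eigenvectors and the eigenvalues of $D$. Define $\theta_i\in(0,\pi)$ by $\theta_i-\sin\theta_i\cos\theta_i=\pi i/(N+1)$, and set
$$\varepsilon_a=d^{-\lceil a/2\rceil/2}.$$

**Theorem 1.** There are positive rational numbers $s_k$, beginning with $2,\frac32,6,\frac92$, with the following property. For each $m$ there is an $A$ such that, as $d\to\infty$ and uniformly in $N\ge d^A$, the $2m$ largest eigenvalues of $D$ can be labelled so that
$$\omega_k=(1+o(1))\,\frac{(k+2)\,s_k}{4\pi^2k}\,\frac{N^2}{d^{\lceil k/2\rceil}},\qquad k\le 2m. \tag{1}$$
The modes can be chosen to lie within Euclidean distance $o(1)$ of the vectors with components
$$\frac{2}{\sqrt{k(k+2)N}}\,\sin\theta_i\;C^{(2)}_{k-1}(\cos\theta_i), \tag{2}$$
where $C^{(2)}_{k-1}$ is a Gegenbauer polynomial.

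**Theorem 2.** There are polynomials $P_a$ of degree $a$, depending on $d$, with the following property. Put $Z_a={\rm Tr}\,P_a(W)-\mathbb E\,{\rm Tr}\,P_a(W)$. For each $k$ there are $A$ and $C$ such that, for large $d$ and all $N\ge d^A$,
$$\frac1N\sum_{i=1}^N\mathbb E\Big|x_i-i+\frac1\pi\sum_{a=1}^kZ_a\,{\rm Im}\,t_i^a\Big|^2\le CN\varepsilon_{k+1}^2. \tag{3}$$
Here the $t_i$ are bounded deterministic numbers with $N^{-1}\sum_i|t_i-e^{{\rm i}\theta_i}|^2=o(1)$.

Since the statements are uniform in $N$, they cover the limit $N\to\infty$ at large fixed $d$.

In the proofs we fix $k$ and put
$$\gamma=d^{-(k+1)},\qquad R=32(k+1),$$
so that $\varepsilon_a\le\gamma^8$ for $a\ge R$. Constants $c,C$ may depend on $k$. A quantity is *negligible* if, for every fixed $Q$, it is $O(d^{-Q})$ once $A$ is large enough. Any quantity of the form $d^CN^{-c}\log N$ is negligible. Only finitely many values of $Q$ are needed, and $A$ is chosen last. A statement holds *typically* if it fails with negligible probability.

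## III. Expansion in the effective dimension

### A. Cavity series

Consider a rooted Poisson tree. Each site has a centred Gaussian energy $v$ of variance $2/d$. It has a Poisson number of children, with mean $d$, attached by centred Gaussian hoppings $h_j$ of variance $1/d$.

If the $b_j$ are independent copies of a real variable $b$, the $r$-th cumulant of $\sum_jh_j^2b_j$ is $(2r-1)!!\,d^{1-r}\,\mathbb Eb^r$. Hence, for even $p$ and real or complex $b$,
$$\Big\|\sum_jh_j^2b_j-\mathbb Eb\Big\|_p\le C_pd^{-1/2}\|b\|_p. \tag{4}$$
The cumulants of $W_{jl}^2$ are $O(d^{1-r}/N)$. So the same bound holds for $\sum_{l\ne j}(W_{jl}^2-1/N)b_l$ with fixed numbers $b_l$, using their normalized $\ell^p$ norm.

Define formal power series in $t$ by
$$g=\frac{t}{1+tY},\qquad Y=v-\sum_jh_j^2g_j+\mu,\qquad \mu=\mathbb Eg, \tag{5}$$
where $g_j$ is the series of the subtree at child $j$. This is the cavity recursion at energy $z=-1/t-\mu(t)$. It determines the coefficients successively.

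**Lemma 1.** The coefficient of $t^a$ in $g/t$, and in $\log(g/t)$, is $O(\varepsilon_a)$ in every $L^p$.

*Proof.* Since $\varepsilon_a\varepsilon_b\le\varepsilon_{a+b}$, it suffices to bound the coefficients of $tY$. The first is $v$. For $a\ge2$, the coefficient is a centred sum as in (4), where $b$ is the coefficient of $t^{a-2}$ in $g/t$. By induction it is $O(d^{-1/2}\varepsilon_{a-2})=O(\varepsilon_a)$. ∎

The symmetry $v\to-v$ shows that $\mu$ is odd. By the cumulant formula and induction, its coefficients are polynomials in $1/d$ with rational coefficients.

From now on $g$, $g_j$ and $\mu$ are truncated after degree $R+1$. For complex $|t|\le10$, Lemma 1 gives, in every $L^p$,
$$g(1+tY)=t+O(\gamma^8),\qquad Y=O(d^{-1/2}),\qquad \frac gt,\ \frac{{\rm Im}\,g}{{\rm Im}\,t}=1+O(d^{-1/2}). \tag{6}$$
The last estimate uses that the coefficients are real.

### B. Spectral variable

For $|z|<5$ and $|\tau|\le10$, Rouché's theorem gives the factorization
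$$1+z\tau+\tau\mu(\tau)=\big(\tau^2+b_1(z)\tau+b_0(z)\big)(1+o(1)). \tag{7}$$
Here $b_1=z+o(1)$ and $b_0=1+o(1)$ are analytic, and real on the real axis.

No root is real when ${\rm Im}\,z>0$. At $z={\rm i}$ there is one root in each half plane, so this is true for all such $z$. Call the upper root $t(z)$ and the lower one $t_-(z)$.

The discriminant is Lipschitz, so $t$ extends to $\{|z|\le4,\ {\rm Im}\,z\ge0\}$ with a uniform Hölder-$\frac12$ bound. Following the root from $z={\rm i}$ shows that $t=m_{\rm sc}+o(1)$, where $m_{\rm sc}$ is the Stieltjes transform of the semicircle. In particular, $c\le|t|\le1+o(1)$.

On the real axis, $({\rm Im}\,t)^2$ is the positive part of $b_0-b_1^2/4$. This function is $C^2$-close to $1-E^2/4$ and hence concave. Therefore
$$J=\{E\in[-3,3]:{\rm Im}\,t(E)\ge\gamma\}$$
is an interval.

The relation $z=-1/t-\mu(t)$ gives ${\rm Im}\,t\ge c\,{\rm Im}\,z$. The Hölder bound gives ${\rm Im}\,t(E+{\rm i}\eta)\ge\gamma-C\sqrt\eta$ on $J$. Together they yield
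$${\rm Im}\,t(E+{\rm i}\eta)\ge\gamma_0:=c\gamma^2\qquad(E\in J,\ 0\le\eta\le1). \tag{8}$$

For $|z|\ge3$, the left side of (7) has exactly one root in $|\tau|<1/2$. This root is analytic, behaves as $-1/z$ at infinity, and continues $t(z)$. Integrating $\mu(t(z))$ around the upper half disc of radius 3 therefore gives
$$\int_{-3}^3{\rm Im}\,\mu(t(E))\,dE=\pi. \tag{9}$$

### C. Collective coordinates

The polynomials of Theorem 2 are defined by
$$-\log\big(1+t(\lambda+\mu(t))\big)=\sum_{a\ge1}P_a(\lambda)\,t^a. \tag{10}$$
For $a\le R$ they are unaffected by the truncation. The polynomial $P_a$ has the parity of $a$ and leading coefficient $(-1)^a/a$. For example, $P_1=-\lambda$ and $P_2=\lambda^2/2-1$.

We also need the standard walk expansion
$${\rm Cov}({\rm Tr}\,W^a,{\rm Tr}\,W^b)=N\kappa_{ab}+O(d^C), \tag{11}$$
where $\kappa_{ab}$ is a polynomial in $1/d$ with rational coefficients. Only pairs of closed walks sharing a matrix element contribute. If their union has $V$ sites and $e$ bonds, they contribute at order $N^V(d/N)^ed^{-(a+b)/2}$. The union is connected, so $V\le e+1$, and the term of order $N$ comes from trees. The covariance vanishes for odd $a+b$.

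## IV. Spectral density

### A. Cavity equation at finite size

Write $z=E+{\rm i}\eta$ and $G=(W-z)^{-1}$. A superscript $(j)$ refers to the matrix with row and column $j$ removed, and we set $G^{(j)}_{jj}=0$. Let $\eta_*$ be the power of $1/2$ in $[N^{-2/3},2N^{-2/3})$.

We use three elementary facts. First, $G_{ll}-G^{(j)}_{ll}=G_{jl}^2/G_{jj}$ and $\sum_l|G_{jl}|^2={\rm Im}\,G_{jj}/\eta$, so
$$\sum_l|G_{ll}-G^{(j)}_{ll}|\le1/\eta. \tag{12}$$
Second, averaging over $W_{jj}$ gives Wegner's bound $\mathbb E\,{\rm Im}\,G_{jj}\le C\sqrt d$ [16]. In particular, $F'\le C\sqrt d$. Third, Schur's formula reads
$$\frac1{G_{jj}}=W_{jj}-z-\sum_lW_{jl}^2G^{(j)}_{ll}-r_j, \tag{13}$$
where $r_j$ contains the off-diagonal terms. The two preceding identities and Wegner's bound give
$$\mathbb E|r_j|^2\le\frac2{N^2}\,\mathbb E\sum_{l,l'}|G^{(j)}_{ll'}|^2\le\frac{C\sqrt d}{N\eta}.$$

Let $\nu_z=N^{-1}\sum_j\delta_{G_{jj}}$. For a law $\nu$ on the closed upper half plane, let $\Phi\nu$ be the law of
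$$G'=\Big(v-z-\sum_jh_j^2G_j\Big)^{-1},$$
with the $G_j$ independent of law $\nu$. Let "dist" denote the Wasserstein-1 distance for the chordal metric on the Riemann sphere. Inversion is an isometry of this metric.

**Lemma 2.** For $\eta\ge\eta_*$, we have $\mathbb E\,{\rm dist}(\nu_z,\Phi\nu_z)\le CdN^{-1/42}$.

*Proof.* Take a real function $\varphi$ with $|\varphi|\le1$ and chordal Lipschitz constant $O(\ell)$, where $\ell\ge1$. Put $\Delta(\nu)=\int\varphi\,d\nu-\int\varphi\,d\Phi\nu$. Exchangeability of the sites gives
$$\mathbb E\Delta(\nu_z)^2=\mathbb E\Big[\Delta(\nu_z)\Big(\varphi(G_{11})-\int\varphi\,d\Phi\nu_z\Big)\Big].$$

Replace $\nu_z$ by $\nu'=N^{-1}\sum_l\delta_{G^{(1)}_{ll}}$. By (12), this costs $O(\ell/N\eta)$. Dropping $r_1$ in (13) costs $O(\ell d^{1/4}N^{-1/6})$.

Given the minor, the resulting approximation of $G_{11}$ has law $\Phi\nu'$ up to $O(d^2/N)$ in total variation. Indeed, one only has to replace $N$ Bernoulli variables of mean $d/N$ by Poisson variables. The remaining expectation is therefore $O(d^2/N)$, and $\mathbb E\Delta(\nu_z)^2\le C\ell d^2N^{-1/6}$.

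Apply this to a partition of unity with $O(\ell^2)$ members, each supported in a set of diameter $1/\ell$. The mean distance is then at most $C/\ell+Cd\,\ell^{5/2}N^{-1/12}$. Choose $\ell=N^{1/42}$. ∎

### B. Stability

Let $[G]$ be the point nearest to $G$ in the disc of radius 30. For $|\tau|\le6$, put $\Lambda_\tau(Y)=\tau/(1+\tau Y^\circ)$, where $Y^\circ$ is the point nearest to $Y$ in the disc of radius $1/12$. The function $\Lambda_\tau$ is bounded and Lipschitz, with absolute constants.

**Lemma 3.** Let $E\in J$ and $0<\eta\le1$. Suppose that a law $\nu$ satisfies ${\rm dist}(\nu,\Phi\nu)\le N^{-1/84}$ and
$$\nu\{|G|\le4,\ {\rm Im}\,G\ge\gamma_0/4\}\ge1-d^{-2}. \tag{14}$$
Then
$$\nu\{|G|>20\}\ \text{is negligible},\qquad \Big|\int[G]\,d\nu-\mu(t(z))\Big|\le C\gamma^6, \tag{15}$$
and
$$\nu\{|G|\le2,\ {\rm Im}\,G\ge\gamma_0/2\}\ge1-d^{-2}. \tag{16}$$

*Proof.* Couple $G\sim\nu$ to $G'\sim\Phi\nu$ so that their chordal distance is typically negligible. Typically $|v|\le d^{-1/3}$. By (4), for any given bounded $f$, the sum $\sum h_j^2f(G_j)$ is typically within $d^{-1/3}$ of its mean.

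*Step 1: large values are rare.* Put $m_4=\int_{|G|\le4}G\,d\nu$. With probability above $1/2$, the value $G$ and all the $G_j$ have modulus at most 4, and $1/G'=-z-m_4+o(1)$. Hence $|z+m_4|\ge1/5$.

Call a value *large* if its modulus exceeds 20. Typically $\sum_{|G_j|>4}h_j^2\le2d^{-1/3}$. So if $G$ is large, then typically
$$\Big|\sum_{G_j\text{ large}}h_j^2G_j\Big|\ge\frac15-\frac1{20}-o(1)\ge\frac1{10}.$$
By Cauchy–Schwarz, this implies
$$\sum_{G_j\text{ large}}h_j^2|G_j|^2\ge d^{1/3}/200\ge2d^{1/4}. \tag{17}$$

Introduce the width $w(G)={\rm Im}(-1/G)$. It obeys
$$w(G')\ge\sum_jh_j^2\,{\rm Im}\,G_j=\sum_jh_j^2|G_j|^2w(G_j). \tag{18}$$
Let $B_r$ be the set of large values with width below $d^{r/4}\gamma_0/8$. By (14) and (18), typically $w(G')\ge\gamma_0/5$. Hence $\nu(B_0)$ is negligible.

If no $G_j$ lies in $B_r$, then (17) and (18) typically exclude $G\in B_{r+1}$. Thus
$$\nu(B_{r+1})\le d\,\nu(B_r)+\text{negligible}.$$
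Every large value has width below $1/20$. After a number of steps depending only on $k$, the set $B_r$ therefore contains all large values. This proves the first part of (15).

*Step 2: contraction.* Put $\hat m=\int[G]\,d\nu$ and $\tau=-1/(z+\hat m)$. Since $\hat m=m_4+o(1)$, we have $|\tau|\le6$. Also ${\rm Im}\,\tau\ge c\gamma_0$, by (14).

Typically no $G_j$ is large. From this and (6) we obtain, in $L^2$,
$$[G]=\Lambda_\tau\Big(v-\sum h_j^2[G_j]+\hat m\Big)+O(\gamma^8),$$
$$g(\tau)=\Lambda_\tau\Big(v-\sum h_j^2g_j(\tau)+\mu(\tau)\Big)+O(\gamma^8).$$

Let $\delta$ be the Wasserstein-2 distance between the laws of $[G]$ and $g(\tau)$. Couple the two right sides by using the same $v$ and $h_j$, and independent optimally coupled pairs $([G_j],g_j)$. The two arguments of $\Lambda_\tau$ then differ by a centred sum of the form (4). Hence $\delta\le Cd^{-1/2}\delta+C\gamma^8$, and $\delta=O(\gamma^8)$.

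It follows that $1+z\tau+\tau\mu(\tau)=\tau(\mu(\tau)-\hat m)=O(\gamma^8)$. Since $|\tau-t_-|\ge{\rm Im}\,\tau\ge c\gamma^2$, the factorization (7) gives $|\tau-t(z)|\le C\gamma^6$. This completes the proof of (15).

By (6) and (8), typically $|g(\tau)|\le3/2$ and ${\rm Im}\,g(\tau)\ge3\gamma_0/4$. Chebyshev's inequality with $\delta=O(\gamma^8)$ now gives (16). ∎

### C. Approach to the real axis

Fix $E\in J$. By Lemma 2, typically ${\rm dist}(\nu_z,\Phi\nu_z)\le N^{-1/84}$ at all heights $\eta=1,\frac12,\dots,\eta_*$.

At $\eta=1$, the law $\nu_z$ is supported in the unit disc. Typically $|1/G'|\le6$ and hence ${\rm Im}\,G'\ge1/36$, so (14) holds.

Since $|\partial_\eta G_{jj}|\le{\rm Im}\,G_{jj}/\eta$, halving $\eta$ at most doubles $|G_{jj}|$ and at most halves ${\rm Im}\,G_{jj}$. Thus (16) at one height gives (14) at the next. Lemma 3 is a deterministic statement about $\nu$, so no errors accumulate along the way.

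We conclude that **(15) typically holds for $\nu_z$ at $z=E+{\rm i}\eta_*$.** By (12), it also holds after removing a bounded number of sites, with 20 replaced by 30.

In particular, $\mathbb E\,{\rm Im}\,G_{jj}(E+{\rm i}\eta_*)\ge{\rm Im}\,\mu(t(E))-C\gamma^6$ on $J$. On $[-3,3]\setminus J$ we have ${\rm Im}\,\mu(t(E))=O(\gamma)$. By (9), the Cauchy-smoothed mean density therefore gives mass $1-O(\gamma)$ to $J$. A level outside the interval $J$ leaves at least half of its smoothed mass outside $J$. Consequently
$$\int_{\mathbb R\setminus J}dF=O(\gamma). \tag{19}$$
The same lower bound shows that $F$ tends to the semicircle distribution as $d\to\infty$.

## V. Level fluctuations from ensemble unfolding

### A. Counting function

Fix $E\in J$, $z=E+{\rm i}\eta_*$ and $t=t(z)$. Let $q_j$ be the Taylor polynomial of degree $R+1$ of
$$t\,\big[(1+t(W+\mu(t)))^{-1}\big]_{jj},$$
evaluated at this $t$. By Cramer's rule and (10), the logarithm of the matrix element has Taylor coefficients
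$$c_{a,j}={\rm Tr}\,P_a(W)-{\rm Tr}\,P_a(W^{(j)}).$$

Both $q_j$ and the $c_{a,j}$ with $a\le R$ depend only on the neighbourhood of $j$ of radius $R+2$. This neighbourhood can be coupled to the Poisson tree with failure probability $O(d^C/N)$. On the tree, Schur's formula is the recursion (5), so $q_j=g(t)$.

By the walk expansion, the moments of these local polynomials are bounded by powers of $d$. Failure of the coupling thus has a negligible effect, and Lemma 1 and (6) carry over to them. Together with (11), this also shows that $N^{-1}\sum_lq_l-\mu(t)$ is negligible in $L^2$. The same statements hold for minors.

We claim that
$$\|[G_{jj}]-q_j\|_2\le C\gamma^6. \tag{20}$$
Row $j$ is independent of $W^{(j)}$. By Sec. IV C, typically no neighbour $l$ of $j$ has $|G_{ll}^{(j)}|>30$. Equations (4), (13), (15) and (6) then give, in $L^2$,
$$[G_{jj}]=\Lambda_t\Big(W_{jj}-\sum_{l\ne j}W_{jl}^2[G^{(j)}_{ll}]+\mu(t)\Big)+O(\gamma^8),$$
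$$q_j=\Lambda_t\Big(W_{jj}-\sum_{l\ne j}W_{jl}^2q^{(j)}_l+\mu(t)\Big)+O(\gamma^8).$$
The first relation also shows that typically $G_{jj}=[G_{jj}]=t+o(1)$.

The average over $l$ of $[G^{(j)}_{ll}]-q^{(j)}_l$ is $O(\gamma^6)$ in $L^2$, by (15). Let $\delta_r$ denote the left side of (20) for the matrix with $r$ sites removed. Subtracting the two relations and using (4) gives
$$\delta_r\le Cd^{-1/2}\delta_{r+1}+C\gamma^6.$$
Iterating $R/2$ times, with $\delta_{R/2}=O(1)$, proves (20).

Now take arguments in $(0,\pi)$. By Lemma 1, the series for $\log(q_j/t)$ can be cut after degree $R$ with error $O(\gamma^8)$ on the typical event where $q_j/t$ is close to 1. Arguments are bounded and the $c_{a,j}$ have bounded moments, so the atypical event is harmless. Hence
$$\Big\|\arg G_{jj}-\arg t-\sum_{a\le R}c_{a,j}\,{\rm Im}\,t^a\Big\|_2\le C\gamma^6. \tag{21}$$

The smoothed counting function is $n_z=\pi^{-1}\sum_i\arg(\lambda_i-z)^{-1}$. It satisfies
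$$n_z-n_z^{(j)}=\pi^{-1}\arg G_{jj}.$$
Cramer's rule gives this identity modulo 2, and continuity from $z={\rm i}\infty$ fixes the branch.

We use the Efron–Stein inequality [17] in the following form. If $X$ is a function of independent variables, and $X_j$ does not depend on the $j$-th of them, then ${\rm Var}\,X\le\sum_j\|X-X_j\|_2^2$. Take $(W_{jl})_{l\le j}$ as the $j$-th variable, and take for $X_j$ the same statistic of $W^{(j)}$ plus a constant. Lemma 1 and (21) give
$$\|Z_a\|_2\le C\sqrt N\varepsilon_a\quad(a\le R), \tag{22}$$
$$\Big\|n_z-\mathbb En_z-\frac1\pi\sum_{a\le R}Z_a\,{\rm Im}\,t^a\Big\|_2\le C\gamma^6\sqrt N .$$

It remains to remove the smoothing. We have $|n_z-n(E)|\le\sum_i\min(1,\eta_*/|\lambda_i-E|)$. By Wegner's bound, the mean of the right side is at most $C\sqrt d\,N^{1/3}\log N$.

Both $n_z$ and $n(E)$ change by at most 1 when one of our $N$ variables changes. McDiarmid's inequality [17] therefore gives, for every real $E$,
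$$\mathbb P\big(|n(E)-NF(E)|\ge r\sqrt N\big)\le2e^{-2r^2}, \tag{23}$$
and likewise for $n_z$.

Apply $\|X\|_2\le\|X\|_1^{1/3}\|X\|_4^{2/3}$ to the centred difference of $n_z$ and $n(E)$. Its $L^2$ norm is then $\sqrt N$ times a negligible factor. The difference $t(z)-t(E)$ is also negligible. Thus, for all $E\in J$,
$$\|n(E)-NF(E)-U(E)\|_2\le C\gamma^6\sqrt N,\qquad U(E)=\frac1\pi\sum_{a\le R}Z_a\,{\rm Im}\,t(E)^a. \tag{24}$$

### B. Unfolded levels

Define $E(s)$ by $NF(E(s))=s$, and put $u(s)=n(E(s))-s$. Then $x_i-i=-u(x_i)$. By (23) and the monotonicity of $n$, we have $\|x_i-i\|_4\le C\sqrt N$, and typically $|x_i-i|\le d\sqrt N$.

Call $i$ *regular* if, on the window $|s-i|\le2d\sqrt N$, the energy $E(s)$ stays in $J$ and varies by at most $N^{-1/4}$. Since $J$ is an interval, (19) shows that the first condition excludes $O(\gamma N)$ indices. Since $E(s)$ is monotone, the second excludes a further $O(dN^{3/4})$.

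For regular $i$, place a grid of spacing $\gamma\sqrt N$ on the window. It has $O(d/\gamma)$ points. Equations (22) and (24) and the Hölder continuity of $t$ give $\|u(s)-u(i)\|_2\le C\gamma^6\sqrt N$ at each grid point. Since $s+u(s)$ is monotone, typically
$$|u(x_i)-u(i)|\le\gamma\sqrt N+\max_{s\text{ in the grid}}|u(s)-u(i)|.$$
The maximum has $L^2$ norm at most $C(d/\gamma)^{1/2}\gamma^6\sqrt N$. The $L^4$ bounds dispose of the atypical event. Using (24) once more, we get
$$\|x_i-i+U(E(i))\|_2\le C\gamma\sqrt N .$$

Set $t_i=t(E(i))$ for regular $i$, and $t_i=0$ otherwise. The irregular indices contribute $O(\gamma N)$ to the left side of (3). By (22), dropping the terms of $U$ with $a>k$ costs $O(N\varepsilon_{k+1}^2)$. Since $\gamma\le\varepsilon_{k+1}^2$, this proves (3).

Finally, $F$ tends to the semicircle distribution, $t=m_{\rm sc}+o(1)$, and $m_{\rm sc}(-2\cos\theta)=e^{{\rm i}\theta}$. Hence $t_i-e^{{\rm i}\theta_i}\to0$ in mean square. This proves Theorem 2. ∎

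## VI. Normal mode analysis

### A. Amplitudes of the collective coordinates

Put $\xi_a=Z_a/(\sqrt N\varepsilon_a)$. By (11), the covariances $\mathbb E\xi_a\xi_b$ are Laurent polynomials in $\sqrt d$, up to negligible errors. By (22) they are bounded. They therefore converge to a rational matrix $\Gamma$, in which even and odd indices decouple.

We next show that the leading blocks of $\Gamma$ are positive definite. Write $w_{jl}=W_{jl}^2-1/N$ and $v_j=W_{jj}$. Summing over distinct sites, define
$$\Pi_{2m}=\sum w_{j_0j_1}\cdots w_{j_{m-1}j_m},\qquad \Pi_{2m-1}=\sum v_{j_1}w_{j_1j_2}\cdots w_{j_{m-1}j_m}.$$
Distinct monomials are orthogonal and ${\rm Var}\,w_{jl}\sim3/(Nd)$. Hence ${\rm Var}\,\Pi_a\asymp N\varepsilon_a^2$.

A closed walk correlates with a term of $\Pi_a$ only if it crosses every bond of that term at least twice and, for odd $a$, uses its diagonal element. Thus ${\rm Cov}({\rm Tr}\,W^b,\Pi_a)=0$ for $b<a$. For $b=a$, the contributing walks run along the path and back. All their contributions are positive, and their sum is of order $N\varepsilon_a^2$.

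The distance of $\xi_a$ from the span of $\xi_1,\dots,\xi_{a-1}$ is therefore bounded below. Its square converges to a positive rational number, namely a ratio of consecutive principal minors of $\Gamma$:
$$s_a=\lim\frac{d^{\lceil a/2\rceil}}{a^2N}\ \min_{P\text{ monic of degree }a}{\rm Var}\,{\rm Tr}\,P(W). \tag{25}$$

The first four values follow by expanding the traces. Up to constants and terms of relatively vanishing variance,
$${\rm Tr}\,W=\sum_jv_j,\qquad {\rm Tr}\,W^2\simeq\sum_{j\ne l}w_{jl},$$
$${\rm Tr}(W^3-3W)\simeq3\sum_{j\ne l}v_jw_{jl},\qquad {\rm Tr}(W^4-4W^2)\simeq2\sum_{j,l,l'\text{ distinct}}w_{jl}w_{jl'} .$$
These four sums are orthogonal. Their variances are asymptotically $2N/d$, $6N/d$, $54N/d^2$ and $72N/d^2$. Hence $s_1,\dots,s_4=2,\frac32,6,\frac92$.

### B. Dispersion relation

Put $f_a=N^{-1/2}({\rm Im}\,t_i^a)_{i\le N}$. The Gram matrix of these vectors converges to that of the functions $\sin a\theta$ in $L^2\big((0,\pi),\frac2\pi\sin^2\theta\,d\theta\big)$. Even and odd indices decouple here as well.

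The function $\sin a\theta/\sin\theta$ is a polynomial in $\cos\theta$ of degree $a-1$, with leading coefficient $2^{a-1}$. The polynomials orthogonal for the weight $(1-y^2)^{3/2}$ are the $C^{(2)}_{a-1}(y)$. They have leading coefficient $2^{a-1}a$ and squared norm $\pi a(a+2)/8$. Gram–Schmidt orthogonalization therefore turns $\sin a\theta$ into
$$a^{-1}\sin\theta\,C^{(2)}_{a-1}(\cos\theta),\qquad\text{of squared norm }\ \frac{a+2}{4a}. \tag{26}$$

Define $T\psi=\sum_i\psi_i(x_i-\mathbb Ex_i)$, so that $D=T^*T$. Apply Theorem 2 with $k=2m$, and note that centring does not increase the error. It gives $\|T-T_0\|\le CN\varepsilon_{2m+1}$, where
$$T_0\psi=-\frac N\pi\sum_{a\le2m}\varepsilon_a\,\xi_a\,(f_a\cdot\psi).$$

As a map between the spans of the $f_a$ and of the $\xi_a$, the operator $T_0$ has the inverse
$$-\frac\pi N\sum_{a\le2m}\varepsilon_a^{-1}f_a^*\,\langle\xi_a^*,\cdot\,\rangle .$$
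Stars on vectors denote the dual bases, which remain bounded. The terms $a=2m-1$ and $a=2m$ exceed all others by a factor of order $\sqrt d$, and they are asymptotically orthogonal by parity. For these two values of $a$,
$$\|\xi_a^*\|^{-2}\to s_a,\qquad \|f_a^*\|^{-2}\to\frac{a+2}{4a},$$
and $f_a^*$ is asymptotically parallel to (26).

Hence $T_0$ has two singular values
$$(1+o(1))\,\frac{N\varepsilon_a}\pi\Big(\frac{(a+2)s_a}{4a}\Big)^{1/2},\qquad a=2m-1,\ 2m,$$
and its other $2m-2$ non-zero singular values are larger by a factor of at least $c\sqrt d$. The norm of $T-T_0$ is smaller than these two by a factor $O(d^{-1/2})$.

Weyl's inequality now gives (1) for this pair. Wedin's theorem [18] shows that the corresponding two-dimensional eigenspace of $D$ approaches the span of the two vectors (2).

The symmetry $W\to-W$ makes $D$ commute with the reflection $i\to N+1-i$. The eigenspace thus splits into an even and an odd mode, and each approaches the vector (2) of the same parity. If the two limiting amplitudes differ, Wedin's theorem applied to each separately matches amplitude to shape. Repeating the argument for each smaller $m$ proves Theorem 1. ∎

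Explicitly,
$$\omega_1\sim\frac{3N^2}{2\pi^2d},\qquad\omega_2\sim\frac{3N^2}{4\pi^2d},\qquad\omega_3\sim\frac{5N^2}{2\pi^2d^2},\qquad\omega_4\sim\frac{27N^2}{16\pi^2d^2}.$$
A $k^{-2}$ law would require $\omega_1/\omega_2=4$ and $\omega_2/\omega_3=9/4$. Instead, the first ratio tends to 2 and the second grows as $3d/10$. The modes are not sine waves in the level number either. The first one vanishes at the lower end of the spectrum as $(i/N)^{1/3}$, not linearly.

It is instructive to insert the value $d=10$ highlighted in Ref. [2]. The leading terms above give $\pi^2k^2\omega_k/N^2=0.15,\ 0.30,\ 0.225,\ 0.27$ for $k=1,\dots,4$. Our error bounds do not reach so small a $d$, but these numbers suggest why the staircase could pass for a $k^{-2}$ law.

## VII. Self-unfolding and spectral ergodicity

Theorem 2 provides a self-unfolding that uses only the first $k$ moments of the given spectrum:
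$$y_i=x_i+\frac1\pi\sum_{a\le k}Z_a\,{\rm Im}\,t_i^a .$$
For $k=2$ this is, to leading order, the recentring and rescaling of Ref. [1]. The residual mean square displacement is
$$\frac1N\sum_i\mathbb E(y_i-i)^2\asymp N\,d^{-\lceil(k+1)/2\rceil}. \tag{27}$$
The upper bound is (3). For the lower bound, subtract any $k$ fixed profiles with arbitrary random coefficients. By the minimax principle, the residual is at least $1/N$ times the $(k+1)$-th largest eigenvalue of $D$, which is given by (1). Each further pair of moments thus gains a factor $d$, and no other choice of $k$ profiles has a smaller order of error.

The soft modes also limit ergodicity when both averages use the same unfolding. Fix $0<\ell<1$, put $L=\lfloor\ell N\rfloor$, and consider the spectral average
$$S_L=\frac1{N-L}\sum_{i\le N-L}(x_{i+L}-x_i-L)^2 .$$
This is the level-displacement form of the number variance used in Ref. [2].

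The variables $Z_1$ and $Z_2$ are sums of independent terms. By the central limit theorem, $(\xi_1,\xi_2)$ tends to a pair of independent Gaussians. Theorem 2 with $k=2$ then gives
$$\frac dN\,S_L\ \longrightarrow\ \beta_1\chi_1^2+\beta_2\chi_2^2$$
in distribution, with convergence of the means. Here $\chi_1,\chi_2$ are independent standard Gaussians and $\beta_1,\beta_2>0$ depend on $\ell$. The cross term vanishes by reflection symmetry.

The limit of $S_L/\mathbb ES_L$ has variance $2(\beta_1^2+\beta_2^2)/(\beta_1+\beta_2)^2\ge1$, however small $\ell$ is. On these scales, averaging along one ensemble unfolded spectrum does not reproduce the ensemble average.

## VIII. Summary and conclusions

We have expanded the fluctuations of the unfolded levels of sparse Gaussian matrices to all orders in $1/d$, and diagonalized the resulting covariance. The soft modes come in pairs, each pair weaker than the preceding one by a factor of order $d$, and their shapes are Gegenbauer functions. This supports the view of Ref. [2] that collective modes separate ensemble unfolding from self-unfolding. It replaces the proposed dispersion relation and mode shapes by exact asymptotic ones, in a range that includes fixed $d$.

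The theorems concern a fixed mode number and sufficiently large $d$, with $d$ at most a small power of $N$. They do not describe mode numbers growing with $d$ or $N$. In particular, they do not locate the crossover to the rigid short wave modes.

## References

[1] J. Flores, M. Horoi, M. Müller and T. H. Seligman, Phys. Rev. E **63**, 026204 (2001), and the work of J. B. French discussed there.

[2] A. D. Jackson, C. Mejia-Monasterio, T. Rupp, M. Saltzer and T. Wilke, Nucl. Phys. A **687**, 405 (2001); cond-mat/0009332.

[3] A. Andersen, A. D. Jackson and H. J. Pedersen, Nucl. Phys. A **650**, 213 (1999).

[4] G. Torres-Vargas, J. A. Méndez-Bermúdez, J. C. López-Vieyra and R. Fossion, arXiv:1402.6786.

[5] M. Shcherbina and B. Tirozzi, arXiv:0911.5684 and arXiv:1111.5492.

[6] Y. He, arXiv:1904.07140.

[7] J. Lee, arXiv:2108.11634.

[8] J. Huang and H.-T. Yau, arXiv:2206.06580.

[9] P. Bourgade, G. Cipolloni, J. Henheik, J. Huang and A. Knowles, arXiv:2612.28928.

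[10] E. Guzmán-González and I. Pérez Castillo, arXiv:2606.17868.

[11] R. Abou-Chacra, D. J. Thouless and P. W. Anderson, J. Phys. C **6**, 1734 (1973).

[12] C. Bordenave and M. Lelarge, Random Struct. Algorithms **37**, 332 (2010).

[13] G. J. Rodgers and A. J. Bray, Phys. Rev. B **37**, 3557 (1988).

[14] F. Benaych-Georges and A. Knowles, *Lectures on the local semicircle law for Wigner matrices*, arXiv:1601.04055.

[15] A. Arras and C. Bordenave, arXiv:2105.10177.

[16] F. Wegner, Z. Phys. B **44**, 9 (1981).

[17] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

[18] G. W. Stewart and J.-G. Sun, *Matrix Perturbation Theory* (Academic Press, 1990).
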